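\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\re}{\upharpoonright}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Gd}{\mathsf{G_\delta}}
\newcommand{\Fs}{\mathsf{F_\sigma}}
\newcommand{\CDH}{\mathsf{CDH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ZZZ}{\mathbb{Z}}
\newcommand{\bbbb}{\mathfrak{b}}

\begin{document}

\title{Countable dense homogeneous groups via isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Agostini, Medini and Zdomskyy proved in $\ZFC$ that $\ZZZ^\omega$ has a dense subgroup of size $\bbbb$ which is a $\lambda$-set, hence non-Polish, and which is countable dense homogeneous. We give a short proof of this from first principles. The two theorems of Medvedev used in the original argument are replaced by an elementary back-and-forth, which yields more: any two countable dense subsets of the group are matched by an isometry.
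\end{abstract}

\keywords{Countable dense homogeneous, topological group, $\lambda$-set, isometry.}

\maketitle

\tableofcontents

\section{Introduction}\label{section_introduction}

Throughout, spaces are separable and metrizable, groups are topological groups, and finite sets count as countable. We work in $\ZFC$, with the set-theoretic notation of \cite{kunen}. A space $X$ is called \emph{countable dense homogeneous} ($\CDH$) when each of its countable dense subsets can be carried onto any other by a homeomorphism of $X$.

The classical examples are the strongly locally homogeneous Polish spaces (see \cite[Theorem 5.2]{acvm}). For these, one corrects a homeomorphism on one small open set at a time, and completeness provides a limit. A non-Polish example was first obtained in $\ZFC$ by Farah, Hru\v{s}\'{a}k and Mart\'{\i}nez Ranero \cite{fhm}. Later, Hern\'{a}ndez-Guti\'{e}rrez, Hru\v{s}\'{a}k and van Mill \cite{hhvm} found a direct construction based on $\lambda$-sets, which Medvedev \cite{medvedev} generalized. These results left the following problem open (see \cite[Question 1.2]{amz}).

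\begin{question}[Medini]\label{question_group}
Does $\ZFC$ prove that some $\CDH$ group fails to be Polish?
\end{question}

Agostini, Medini and Zdomskyy \cite[Theorem 3.3 and Corollary 3.4]{amz} showed that it does, and theirs is the only proof that we know of. They construct a dense subgroup of $\ZZZ^\omega$ of size $\bbbb$ that is a $\lambda$-set, check that it is not locally precompact, and then quote two theorems of Medvedev (see \cite[Theorems 3.1 and 3.2]{amz}). By the first, a zero-dimensional group that is not locally precompact is \emph{h-homogeneous}, that is, homeomorphic to all of its non-empty clopen subspaces. By the second, an uncountable zero-dimensional h-homogeneous $\lambda$-set is $\CDH$. Most of the work lies in the second theorem. Its proof, like that of its predecessor \cite[Theorem 4.1]{hhvm}, secures the continuity of the final map by building a coherent sequence of Knaster--Reichbach covers along with it.

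The purpose of this article is to prove the full result without either theorem (see Corollary \ref{corollary_main}). The key observation is that, in a subgroup of $\ZZZ^\omega$, translating one ball within itself and fixing all other points is an \emph{isometry}. An increasing union of partial isometries preserves distances, so continuity takes care of itself. As a result, precompactness, h-homogeneity, Knaster--Reichbach covers and convergence estimates all disappear from the proof.

The rest of the strategy is borrowed. The idea of enclosing the two dense sets in a countable invariant set, and of freezing the map on closed pieces of its complement, comes from the proof of \cite[Theorem 4.1]{hhvm}. The group is essentially that of \cite{amz}, which is an algebraic version of Rothberger's $\lambda$-set of size $\bbbb$; here we only shorten the verification.

\section{Further preliminaries and notation}\label{section_preliminaries}

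We give $\ZZZ^\omega$ its usual translation-invariant metric: distinct points $x$ and $y$ are at distance $2^{-n}$, where $n$ is least such that $x(n)\neq y(n)$. An \emph{isometry of $X$} is a distance-preserving bijection $X\longrightarrow X$. We write $\langle S\rangle$ for the subgroup generated by $S$, and $|x|$ for the coordinatewise absolute value of $x\in\ZZZ^\omega$.

An asterisk on an inequality between functions means that finitely many exceptional coordinates are allowed. The cardinal $\bbbb$ is the least size of a subset of $\omega^\omega$ with no $\leq^\ast$-upper bound. It has uncountable cofinality, because a countable union of bounded sets is bounded.

A \emph{$\lambda$-set} is a space all of whose countable subsets are $\Gd$. The next lemma goes back to \cite{rothberger} (see also \cite[Section 2]{hhvm}). We include the standard proof.

\begin{lemma}[Rothberger]\label{lemma_small}
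Every $X\subseteq\ZZZ^\omega$ of size less than $\bbbb$ is a $\lambda$-set.
\end{lemma}
\begin{proof}
Let $C=\{c_n:n\in\omega\}\subseteq X$, with each element listed infinitely often. For $x\in X\setminus C$, choose $f_x\in\omega^\omega$ so that $x\re f_x(n)\neq c_n\re f_x(n)$ for all $n$. Let $f$ be a $\leq^\ast$-upper bound for these functions. Then
$$
C=\{x\in X:x\re f(n)=c_n\re f(n)\text{ for infinitely many }n\},
$$
which is $\Gd$ in $X$.
\end{proof}

\section{The main result}\label{section_main}

We first prove the theorem that takes the place of Medvedev's results, then we construct a group to which it applies.

\begin{theorem}\label{theorem_isometry}
Let $X$ be an uncountable subgroup of $\ZZZ^\omega$ that is a $\lambda$-set, and let $D$ and $E$ be countable dense subsets of $X$. Then $h[D]=E$ for some isometry $h$ of $X$.
\end{theorem}

\begin{proof}
Pick $a\in X\setminus\langle D\cup E\rangle$, and consider the countable group $H=\langle D\cup E\cup\{a\}\rangle$. Both $H\setminus D$ and $H\setminus E$ are dense in $X$, since they contain $a+D$. As $X\setminus H$ is $\Fs$ in $X$, we can write $X=\bigcup_{n\in\omega}P_n$, where each $P_n$ is closed in $X$ and is either disjoint from $H$ or a singleton in $H$.

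Call a pair $(g,K)$ \emph{good} if $g$ is an isometry of $X$ with $g[H]=H$, the set $K$ is closed in $X$, and
$$
x\in D\Longleftrightarrow g(x)\in E\qquad\text{for all }x\in K.
$$

\noindent\textbf{Claim.} If $(g,K)$ is good and $n\in\omega$, then $(g',K\cup P_n)$ is good for some $g'$ that agrees with $g$ on $K$.

\noindent\textit{Proof.} If $P_n$ misses $H$, then $P_n$ misses $D$ and $g[P_n]$ misses $E$, so $g'=g$ works. It also works if $P_n\subseteq K$. So assume that $P_n=\{p\}$ with $p\in H\setminus K$, and fix $m$ such that the ball
$$
U=\{x\in X:x\re m=p\re m\}
$$
misses $K$. The non-empty open set $g[U]$ meets both $E$ and $H\setminus E$. Hence we can choose $q\in U\cap H$ so that $p\in D\Longleftrightarrow g(q)\in E$. Define
$$
t(x)=\begin{cases}
x+(q-p) & \text{if }x\in U,\\
x & \text{if }x\in X\setminus U.
\end{cases}
$$
Since $q-p$ belongs to $H$ and vanishes below $m$, the map $t$ permutes $U$ and $t[H]=H$. It clearly preserves distances within $U$ and within $X\setminus U$. A point of $U$ and a point of $X\setminus U$ first differ below $m$, where $t$ changes nothing, so their distance is preserved as well. Thus $t$ is an isometry of $X$ that fixes $K$ pointwise and sends $p$ to $q$. Take $g'=g\circ t$. $\blacksquare$

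Notice that $(g,K)$ is good if and only if $(g^{-1},g[K])$ is good with the roles of $D$ and $E$ exchanged. So the Claim, applied to the inverse, also lets us add $P_n$ to the image $g[K]$ without changing $g\re K$. Starting from $(\id_X,\varnothing)$ and going back and forth, we obtain good pairs $(g_n,K_n)$ such that, for every $n\in\omega$:
\begin{enumerate}
\item $K_n\subseteq K_{n+1}$ and $g_{n+1}\re K_n=g_n\re K_n$,
\item $P_n\subseteq K_{n+1}$ and $P_n\subseteq g_{n+1}[K_{n+1}]$.
\end{enumerate}
Then $h=\bigcup_{n\in\omega}(g_n\re K_n)$ is a function by (1), and it maps $X$ onto $X$ by (2). It preserves distances because any two points lie in a common $K_n$. Finally, $h[D]=E$ because all the pairs are good.
\end{proof}

\begin{theorem}[Agostini, Medini, Zdomskyy]\label{theorem_group}
Some dense subgroup of $\ZZZ^\omega$ is a $\lambda$-set of size $\bbbb$.
\end{theorem}

\begin{proof}
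Fix a countable dense $Q\subseteq\ZZZ^\omega$. By recursion on $\alpha<\bbbb$, set
$$
X_\alpha=\langle Q\cup\{f_\beta:\beta<\alpha\}\rangle,
$$
and choose $f_\alpha\in\omega^\omega$ so that $|x|<^\ast f_\alpha$ for all $x\in X_\alpha$. This is possible because $X_\alpha$ has size less than $\bbbb$. The subgroup $X=\bigcup_{\alpha<\bbbb}X_\alpha$ is dense, and it has size $\bbbb$ because $f_\alpha\notin X_\alpha$ for each $\alpha$.

For every $\delta<\bbbb$, we have
$$
X_\delta=\{y\in X:2|y(n)|<f_\delta(n)\text{ for infinitely many }n\}.
$$
Indeed, if $y\in X_\delta$ then $2y\in X_\delta$, so $2|y|<^\ast f_\delta$. If $y\in X\setminus X_\delta$, then $y=kf_\alpha+x$ for some $\alpha\geq\delta$, $k\in\ZZZ\setminus\{0\}$ and $x\in X_\alpha$, so
$$
2|y|\geq 2f_\alpha-|2x|>^\ast f_\alpha\geq^\ast f_\delta.
$$
Hence each $X_\delta$ is $\Gd$ in $X$. A countable subset of $X$ is contained in some $X_\delta$, where it is $\Gd$ by Lemma \ref{lemma_small}. It is therefore $\Gd$ in $X$.
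\end{proof}

\begin{corollary}[Agostini, Medini, Zdomskyy]\label{corollary_main}
The group $\ZZZ^\omega$ has a dense subgroup of size $\bbbb$ that is a $\lambda$-set, is $\CDH$, and is not Polish.
\end{corollary}
\begin{proof}
The group $X$ of Theorem \ref{theorem_group} is $\CDH$ by Theorem \ref{theorem_isometry}. Being dense in $\ZZZ^\omega$, it has no isolated points. So a countable dense subset of $X$ is both meager and a dense $\Gd$ in $X$. By the Baire category theorem, $X$ is not Polish.
\end{proof}

\section{A remark about homogeneous $\lambda$-sets}\label{section_homogeneous}

This section is not needed for the main result. It shows that, at the price of one convergence estimate, the same argument works with no group structure. Here, a space is \emph{homogeneous} if its homeomorphisms act transitively on it. Zero-dimensional h-homogeneous spaces are well known to be homogeneous, so the following includes the second theorem of Medvedev quoted in Section \ref{section_introduction}.

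\begin{theorem}\label{theorem_homogeneous}
Every uncountable zero-dimensional homogeneous $\lambda$-set $X$ is $\CDH$.
\end{theorem}
\begin{proof}
Fix a compatible metric and a countable base $\BB$ of clopen sets. For $U\in\BB$ and $p,q\in U$, fix a continuous involution $t_{U,p,q}$ of $X$ that sends $p$ to $q$ and is the identity outside $U$. To find one when $p\neq q$, take a homeomorphism $\varphi$ of $X$ with $\varphi(p)=q$ and a clopen $V\ni p$ such that $V$ and $\varphi[V]$ are disjoint subsets of $U$, then swap these two sets by means of $\varphi$ and $\varphi^{-1}$.

Let $D$ and $E$ be countable dense subsets of $X$. Each non-empty open set is uncountable, since countably many copies of it cover $X$. So there is a countable dense $A\subseteq X$ that misses $D\cup E$. Closing off in $\omega$ steps, we get a countable $H\supseteq A\cup D\cup E$ such that $t_{U,p,q}[H]=H$ whenever $U\in\BB$ and $p,q\in U\cap H$.

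Now run the back-and-forth of Theorem \ref{theorem_isometry} with this $H$, using homeomorphisms instead of isometries. In the Claim, choose $U\in\BB$ with $p\in U\subseteq X\setminus K$ so that both $U$ and $g[U]$ have diameter at most $2^{-n}$, and use $t=t_{U,p,q}$. Each of the two steps at stage $n$ then moves the map and its inverse by at most $2^{-n}$. Hence the sequences $(g_n)$ and $(g_n^{-1})$ are uniformly Cauchy. As before, $h=\bigcup_{n\in\omega}(g_n\re K_n)$ is a bijection of $X$ with $h[D]=E$. For each $x\in X$, conditions (1) and (2) give $g_n(x)=h(x)$ and $g_n^{-1}(x)=h^{-1}(x)$ for all large $n$. So $h$ and $h^{-1}$ are uniform limits of continuous maps, and $h$ is a homeomorphism.
\end{proof}

\end{document}
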